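\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{definition}{Definition}

\newcommand{\RBH}{R_{\mathrm{BH}}}
\newcommand{\Ropt}{R_{\mathrm{opt}}}

\title{A short proof of the asymptotic Bayes-optimality under sparsity
of the Benjamini--Hochberg procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogdan, Chakrabarti, Frommlet and Ghosh proved that in a sparse normal scale
mixture the Benjamini--Hochberg procedure (BH), run at a suitable level
$\alpha$, attains the risk of the Bayes oracle to first order. We give a
self-contained proof of their theorem, under their assumptions, in little more
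than a page.

Missed signals are controlled by a deterministic fact: among $m$ tests, BH
leaves at most $mt/\alpha$ of the $p$-values below any given $t$ unrejected.
This removes the need to locate the random threshold of BH, and it treats all
levels of sparsity at once. False rejections are controlled by a short
induction. No concentration inequality and no exact distribution theory for
order statistics is used.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62C25, 62F05;
secondary 62C10.

\noindent\textit{Key words and phrases.} Multiple testing, FDR, Bayes oracle,
asymptotic optimality.

\section{Introduction}

When many hypotheses are tested and few of them are false, a good testing rule
has to adjust its threshold to the unknown number of signals. The procedure of
Benjamini and Hochberg \cite{BH}, abbreviated BH, was designed to control the
false discovery rate (FDR), but it also makes this adjustment. For the
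estimation of a sparse vector of means this was shown in \cite{ABDJ}. For
testing it was shown by Bogdan, Chakrabarti, Frommlet and Ghosh \cite{BCFG}.
Their main result, Theorem~5.2 of \cite{BCFG}, gives conditions under which BH
is asymptotically Bayes optimal under sparsity (ABOS), meaning that the ratio of
its Bayes risk to the smallest possible one tends to one. The result covers
every proportion of signals $p\to0$ for which the expected number of signals
$mp$ has a positive, possibly infinite, limit.

The proof in \cite{BCFG} is long. The type~I part of the risk is bounded by
means of an exact formula of Finner and Roters \cite{FR02}, a coupling and a
binomial tail estimate. The type~II part requires two cases. For very sparse
signals BH is compared with the Bonferroni correction. For denser signals its
random threshold is shown to concentrate around the nonrandom approximation of
Genovese and Wasserman \cite{GW}. Both cases rely on characterizations of the
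optimal fixed thresholds and of the optimal Bayesian FDR levels.

The most concise earlier proof known to us is that of Neuvial and Roquain
\cite{NR}, who also obtain rates of convergence and allow other densities.
Their oracle inequality (Theorem~3.2 of \cite{NR}) keeps the plan of
\cite{BCFG}: it combines a concentration bound for the threshold with a
Bonferroni bound. More general priors are treated in \cite{FB}, and minimax
counterparts in \cite{ACR}. Recently Ghosh and Chakrabarti \cite{GC1} proved
ABOS of a related step-down procedure without localizing its threshold. They
use a high-probability crossing property of the ordered signal $p$-values when
$mp\to\infty$, and a separate argument when $mp$ is bounded. Extensions to
one-factor dependence are given in \cite{GC2}.

In this paper we show that the type~II part needs no probabilistic information
about the threshold. If the $j$th smallest $p$-value is not rejected, it
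exceeds $\alpha j/m$. Hence at most $mt/\alpha$ unrejected $p$-values lie below
$t$, whatever the data. For $t$ slightly smaller in order than $\alpha p$ this
number is negligible relative to $mp$, and the fixed cutoff $t$ already has the
limiting power of the oracle. The counting fact is only a rewording of the
familiar description of the BH threshold as a last crossing point
\cite{GW,STS}. Our contribution is to use it in place of the concentration
argument and the division into cases, which we have not seen done before.

For the type~I part we prove the bound already used in \cite{BCFG} and
\cite{NR}, by induction on the number of true null hypotheses. The ingredients
here are not new. Replacing one $p$-value by zero is a standard leave-one-out
device (see \cite{BY,FZ}). To our knowledge, a recursion of this kind for the
expected number of false rejections goes back to Finner and Roters \cite{FR01}.
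Since only an inequality is required, the recursion need not be solved exactly.

The paper is arranged as follows. Section~\ref{sec:model} recalls the model,
the Bayes oracle and the asymptotic framework. Section~\ref{sec:BH} states the
theorem, and Section~\ref{sec:disc} discusses the scope of the argument. The
whole proof is in Section~\ref{sec:proof}; it uses no result from the papers
cited above.

\section{Model and asymptotic framework}\label{sec:model}

We work in the setting of \cite{BCFG}. The pairs $(\nu_i,X_i)$,
$i=1,\dots,m$, are independent, and the unobserved label $\nu_i\in\{0,1\}$
equals $1$ with probability $p\in(0,1)$. Under the null hypothesis
$H_{0i}\colon\nu_i=0$ the observation $X_i$ is $N(0,\sigma^2)$, with $\sigma$
known. Under the alternative $\nu_i=1$, in which case we call $i$ a signal, it
is $N(0,\sigma^2+\tau^2)$ with $\tau>0$.

A false rejection costs $\delta_0>0$, a missed signal costs $\delta_A>0$, and
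losses are added over the tests. A rule making $V$ false rejections and missing
$T$ signals thus has Bayes risk
\[
R=\delta_0\,E(V)+\delta_A\,E(T).
\]
Put
\[
Z_i=\frac{X_i}{\sigma},\qquad u=\frac{\tau^2}{\sigma^2},\qquad
f=\frac{1-p}{p},\qquad \delta=\frac{\delta_0}{\delta_A},\qquad
v=uf^2\delta^2 .
\]
We write $\phi$ and $\Phi$ for the standard normal density and distribution
function, and $G$ for the $\chi^2_1$ distribution function, so that
$G(x)=2\Phi(\sqrt x)-1$ for $x\ge0$. For a signal,
$P(Z_i^2<y\mid\nu_i=1)=G(y/(1+u))$.

The posterior law of $\nu_i$ depends on the data only through $Z_i$. The risk
is therefore minimized, among all rules, by rejecting $H_{0i}$ when the
likelihood ratio $(1+u)^{-1/2}\exp\{uZ_i^2/(2+2u)\}$ is at least $f\delta$,
that is, when
\begin{equation}\label{oracle}
Z_i^2\ge c^2,\qquad\text{where}\quad
\frac{c^2}{1+u}=\frac{\log v+\log(1+1/u)}{u}.
\end{equation}
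This rule is the \emph{Bayes oracle}, and its risk is denoted by $\Ropt$.

\subsection{Signals on the verge of detectability}

All parameters may depend on $m$. We suppress this dependence and take limits
as $m\to\infty$.

\begin{assA}
$p\to0$, $u\to\infty$, $v\to\infty$ and $(\log v)/u\to C\in(0,\infty)$.
\end{assA}

\begin{definition}
Under Assumption (A), a rule with risk $R$ is called ABOS if $R/\Ropt\to1$.
\end{definition}

\section{ABOS of the Benjamini--Hochberg procedure}\label{sec:BH}

Let $P_i=2(1-\Phi(|Z_i|))$ be the $p$-values and $P_{(1)}\le\dots\le P_{(m)}$
their ordered values. For a level $\alpha\in(0,1)$ let
\begin{equation}\label{defN}
N=\max\{j\colon P_{(j)}\le\alpha j/m\},\qquad \max\emptyset=0 .
\end{equation}
BH rejects the hypotheses with the $N$ smallest $p$-values. Since $N$ is
maximal, these are exactly the hypotheses with $P_i\le\alpha N/m$, even in the
presence of ties. We denote the risk of BH by $\RBH$ and set
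\[
r=\frac{\alpha}{1-\alpha}.
\]

The following is Theorem~5.2 of \cite{BCFG}. Its hypothesis on the level,
stated there by reference to Theorem~4.1 of that paper, is written out in
\eqref{level}.

\begin{thr}\label{main}
Let Assumption (A) hold, and suppose that
\begin{equation}\label{range}
mp\to s\in(0,\infty]\qquad\text{and}\qquad\alpha\to\alpha_\infty<1 .
\end{equation}
Define $s_m$ by $\log(f\delta\sqrt u)/\log(f/r)=1+s_m$, and suppose that
\begin{equation}\label{level}
s_m\to0\qquad\text{and}\qquad
2s_m\log(f/r)-\log\log(f/r)\to-\infty .
\end{equation}
Then BH at level $\alpha$ is ABOS. More precisely, both $\RBH$ and $\Ropt$ are
of the form
\[
mp\,\delta_A\bigl(2\Phi(\sqrt C)-1\bigr)(1+o(1)).
\]
\end{thr}

The proof is given in Section~\ref{sec:proof}.

\begin{rem}
The limits in \eqref{range} need not exist. The proof uses only that
$\liminf mp>0$ and $\limsup\alpha<1$.
\end{rem}

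\begin{rem}
The theorem is deduced from the explicit bound \eqref{finite} below, which
holds for every $m$ and all values of the parameters.
\end{rem}

\section{Discussion}\label{sec:disc}

A crude count suffices because the power changes very slowly with the cutoff.
The natural scale of the BH threshold for the $p$-values is $\alpha p$. We
compare BH with a fixed cutoff that is smaller by a factor of order $u$, which
makes the counting error $O(mp/u)$. The price is an increase of about
$2\log u$ in the cutoff for $Z_i^2$. For a signal $Z_i^2$ is of order $u$, so
this increase has no effect on the limiting power.

Normality plays no part in Lemmas~\ref{lem1} and~\ref{lem2}. In any independent
two-groups model with uniform null $p$-values and with signal $p$-values having
distribution function $F$, they give
\[
\RBH\le\delta_0\,r(mp+1+r)
+\delta_A\,m\inf_{0<t\le1}\Bigl\{p\bigl(1-F(t)\bigr)+\frac t\alpha\Bigr\}.
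\]
Independence is needed only for the first term.

The argument concerns the risk alone. It neither uses nor reproves the
concentration of the BH threshold (Theorem~5.1 of \cite{BCFG}), and we have not
tried to recover the rates of \cite{NR}. It also depends on BH being a step-up
rule: a step-down rule may stop early and leave many small $p$-values
unrejected.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We bound the two kinds of error for fixed $m$ and then pass to the limit. In
both lemmas BH is applied, through \eqref{defN}, to general
$P_1,\dots,P_m\in[0,1]$.

\subsection{The type I component of the risk}

\begin{lem}\label{lem1}
Let $P_1,\dots,P_m$ be independent, and let $I$ be a set of $m-k$ indices such
that $P_i$ is uniform on $[0,1]$ for $i\in I$. Then the expected number of
indices in $I$ rejected by BH is at most $r(k+1+r)$.
\end{lem}

\begin{proof}
We use downward induction on $k$. For $k=m$ the set $I$ is empty. Let $k<m$,
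fix $i\in I$, and let $N_i$ be the number of rejections after $P_i$ is replaced
by $0$. The modified $p$-values satisfy the hypothesis of the lemma with
$I\setminus\{i\}$ and $k+1$. At most $k+1$ rejections fall outside
$I\setminus\{i\}$, so by induction
\[
E(N_i)\le(k+1)+r(k+2+r)=(1+r)(k+1+r).
\]
Lowering a $p$-value cannot decrease \eqref{defN}, so $N\le N_i$. Moreover,
$N_i$ is independent of $P_i$. Since $\alpha(1+r)=r$, we obtain
\[
P(i\text{ is rejected})\le P\Bigl(P_i\le\frac{\alpha N_i}{m}\Bigr)
=\frac{\alpha}{m}E(N_i)\le\frac{r(k+1+r)}{m}.
\]
Summing over $i\in I$ completes the induction.
\end{proof}

Apply the lemma conditionally on $\nu_1,\dots,\nu_m$, with
$I=\{i\colon\nu_i=0\}$. Then $k$ is the number of signals, whose mean is $mp$,
and so
\begin{equation}\label{EV}
E(V)\le r(mp+1+r).
\end{equation}

\subsection{The type II component of the risk}

\begin{lem}\label{lem2}
For every $t>0$, at most $mt/\alpha$ of the hypotheses not rejected by BH have
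$P_i\le t$.
\end{lem}

\begin{proof}
If $P_{(j)}$ is not rejected, then $j>N$ and hence $P_{(j)}>\alpha j/m$. If
also $P_{(j)}\le t$, then $j<mt/\alpha$.
\end{proof}

For $x\ge0$ we have
$2(1-\Phi(x))=2\int_0^\infty\phi(x+w)\,dw\le e^{-x^2/2}$. Thus, for any $y>0$,
a missed signal has either $Z_i^2<y$ or $P_i\le e^{-y/2}$. Counting the second
kind by Lemma~\ref{lem2} gives
\begin{equation}\label{ET}
E(T)\le mp\,G\Bigl(\frac{y}{1+u}\Bigr)+\frac{m\,e^{-y/2}}{\alpha}.
\end{equation}

\subsection{Comparison with the oracle}

The oracle \eqref{oracle} minimizes the risk, and its risk is at least its
type~II component. Together with \eqref{EV} and \eqref{ET}, this shows that for
every $y>0$
\begin{equation}\label{finite}
G\Bigl(\frac{c^2}{1+u}\Bigr)
\le\frac{\Ropt}{mp\,\delta_A}
\le\frac{\RBH}{mp\,\delta_A}
\le\delta r\Bigl(1+\frac{1+r}{mp}\Bigr)
+G\Bigl(\frac{y}{1+u}\Bigr)+\frac{e^{-y/2}}{\alpha p}.
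\end{equation}
By \eqref{oracle} and Assumption (A), the left-hand side tends to $G(C)>0$. It
remains to choose $y$ so that the right-hand side has the same limit.

Let $L=\log(f/r)$. The definition of $s_m$ reads $\log v=2(1+s_m)L$, so
$s_m\to0$ gives $2L/u\to C$. It also gives
\[
2s_mL-\log L=\log v-2L-\log L=2\log(\delta r)+\log(u/L).
\]
As $u/L\to2/C$, the second condition in \eqref{level} yields $\delta r\to0$.
By \eqref{range} the factor $1+(1+r)/(mp)$ is bounded, so the first term on the
right of \eqref{finite} tends to $0$.

Finally, take $y=2L+2\log u$, which is positive for large $m$. Then
\[
\frac{y}{1+u}\to C
\qquad\text{and}\qquad
\frac{e^{-y/2}}{\alpha p}=\frac{r}{uf\alpha p}
=\frac{1}{u(1-\alpha)(1-p)}\to0 .
\]
Both ends of \eqref{finite} therefore tend to $G(C)=2\Phi(\sqrt C)-1$, which
proves Theorem~\ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{ACR}
\textsc{Abraham, K., Castillo, I.} and \textsc{Roquain, E.} (2024).
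Sharp multiple testing boundary for sparse sequences.
\textit{Ann. Statist.} \textbf{52}. Available at arXiv:2109.13601.

\bibitem{ABDJ}
\textsc{Abramovich, F., Benjamini, Y., Donoho, D. L.} and
\textsc{Johnstone, I. M.} (2006).
Adapting to unknown sparsity by controlling the false discovery rate.
\textit{Ann. Statist.} \textbf{34} 584--653.

\bibitem{BH}
\textsc{Benjamini, Y.} and \textsc{Hochberg, Y.} (1995).
Controlling the false discovery rate: A practical and powerful approach to
multiple testing. \textit{J. Roy. Statist. Soc. Ser. B} \textbf{57} 289--300.

\bibitem{BY}
\textsc{Benjamini, Y.} and \textsc{Yekutieli, D.} (2001).
The control of the false discovery rate in multiple testing under dependency.
\textit{Ann. Statist.} \textbf{29} 1165--1188.

\bibitem{BCFG}
\textsc{Bogdan, M., Chakrabarti, A., Frommlet, F.} and \textsc{Ghosh, J. K.}
(2011). Asymptotic Bayes-optimality under sparsity of some multiple testing
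procedures. \textit{Ann. Statist.} \textbf{39} 1551--1579.

\bibitem{FZ}
\textsc{Ferreira, J. A.} and \textsc{Zwinderman, A. H.} (2006).
On the Benjamini--Hochberg method.
\textit{Ann. Statist.} \textbf{34} 1827--1849.

\bibitem{FR01}
\textsc{Finner, H.} and \textsc{Roters, M.} (2001).
On the false discovery rate and expected type~I errors.
\textit{Biom. J.} \textbf{43} 985--1005.

\bibitem{FR02}
\textsc{Finner, H.} and \textsc{Roters, M.} (2002).
Multiple hypotheses testing and expected number of type~I errors.
\textit{Ann. Statist.} \textbf{30} 220--238.

\bibitem{FB}
\textsc{Frommlet, F.} and \textsc{Bogdan, M.} (2013).
Some optimality properties of FDR controlling rules under sparsity.
\textit{Electron. J. Stat.} \textbf{7} 1328--1368.

\bibitem{GW}
\textsc{Genovese, C.} and \textsc{Wasserman, L.} (2002).
Operating characteristics and extensions of the false discovery rate procedure.
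\textit{J. R. Stat. Soc. Ser. B Stat. Methodol.} \textbf{64} 499--517.

\bibitem{GC1}
\textsc{Ghosh, P.} and \textsc{Chakrabarti, A.} (2026).
Asymptotic Bayes optimality under sparsity of the Gavrilov--Benjamini--Sarkar
step-down testing procedure. Available at arXiv:2607.03719.

\bibitem{GC2}
\textsc{Ghosh, P.} and \textsc{Chakrabarti, A.} (2026).
Asymptotic Bayes optimality of sparse multiple testing procedures under
one-factor dependence. Available at arXiv:2611.13928.

\bibitem{NR}
\textsc{Neuvial, P.} and \textsc{Roquain, E.} (2012).
On false discovery rate thresholding for classification under sparsity.
\textit{Ann. Statist.} \textbf{40} 2572--2600.

\bibitem{STS}
\textsc{Storey, J. D., Taylor, J. E.} and \textsc{Siegmund, D.} (2004).
Strong control, conservative point estimation and simultaneous conservative
consistency of false discovery rates: A unified approach.
\textit{J. R. Stat. Soc. Ser. B Stat. Methodol.} \textbf{66} 187--205.

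\end{thebibliography}

\end{document}
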